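\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\textbf{Optimal conditions for the second-order regularity\\ of widely degenerate parabolic equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider weak solutions of
\[
u_t-\dv\Big((|Du|-\nu)_+^{p-1}\frac{Du}{|Du|}\Big)=f
\]
in space dimension $n\ge2$. We determine all exponents $p>1$ and all rearrangement-invariant conditions on $Df$ that force $(|Du|-\nu)_+^{p/2}Du/|Du|$ to have a locally square integrable spatial gradient. The answer is that $p\ge\frac{2n}{n+2}$ and that $Df$ lies in the Lorentz space with indices $\frac{np+4}{np+4-n}$ and $\frac{np+4}{np+2-n}$. We also find the sharp summability of this gradient when $Df$ is less integrable. For $p\ge2$, we show that $Df$ may be a measure if $f\in L^2$, and we find the integrability threshold for $Df$ above which the same field has a square integrable time derivative.
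\end{abstract}

\section{Introduction and statement of the results}

This paper concerns the interior second-order regularity of solutions to
\begin{equation}\label{eq}
u_t-\dv H_{p-1}(Du)=f\quad\text{in }\Omega_T=\Omega\times(0,T),
\qquad H_\lambda(\xi):=(|\xi|-\nu)_+^\lambda\frac{\xi}{|\xi|}.
\end{equation}
Here $\Omega\subset\R^n$ is a bounded domain, $n\ge2$, $p>1$, $\nu>0$, $f\in L^1_\loc(\Omega_T)$, and $D$ is the gradient in $x$. A \emph{weak solution} is a distributional solution in $C^0((0,T);L^2(\Omega))\cap L^p(0,T;W^{1,p}(\Omega))$.

The equation models filtration with a limiting pressure gradient, and its stationary version arises in congested transport \cite{BCS}. There is no diffusion where $|Du|\le\nu$, so second-order regularity has to be expressed through a function of $Du$ that vanishes there. The natural statement is
\begin{equation}\label{reg}
H_{\frac p2}(Du)\in L^2_\loc\big(0,T;W^{1,2}_\loc(\Omega,\R^n)\big).
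\end{equation}
Set
\[
\vartheta_0:=\frac{np+4}{np+4-n},\qquad \rho_0:=\frac{np+4}{np+2-n},\qquad \bar p:=\max\{p,2\}.
\]
Ambrosio and Passarelli di Napoli \cite[Theorem 1.1]{AP} proved \eqref{reg} for $p\ge2$ and $f\in L^{\vartheta}(0,T;W^{1,\vartheta}(\Omega))$ with $\vartheta\ge\vartheta_0$, extending an elliptic result of \cite{BCS}.

Later work on \eqref{eq}, also for $p\ge2$, allows rougher data but has a weaker conclusion. In \cite{A1} the differentiability of $H_{p/2}(Du)$ is only fractional. In \cite{GP,A2}, which treat $L^2$ and Besov data, $H_{p/2}$ is replaced by functions that vanish on a larger ball or to a higher order. For elliptic problems we refer to \cite{AGP,ISV} and to the sharp results of Kim \cite{Kim} for the field introduced in \cite{AGP}. Subquadratic parabolic systems without wide degeneracy are studied in \cite{Sch} for $p>\frac{2n}{n+2}$. For $p\le\frac{2n}{n+2}$, higher integrability of the gradient is obtained in \cite{BDGL} under an additional integrability assumption on $u$.

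We keep the conclusion \eqref{reg} and weaken the assumptions of \cite{AP} on both $p$ and $f$.

\begin{thm}\label{T1}
Let $p>1$ satisfy $p\ge\frac{2n}{n+2}$, and let $Df$ belong to the Lorentz space $L^{\vartheta_0,\rho_0}_\loc(\Omega_T)$. Then every weak solution of \eqref{eq} satisfies \eqref{reg} and $Du\in L^\infty_\loc(0,T;L^2_\loc(\Omega))$. For every cylinder $Q_R\Subset\Omega_T$,
\begin{equation}\label{mainest}
\begin{split}
\int_{Q_{R/2}}|DH_{\frac p2}(Du)|^2\,dz&\le c\Big(\nu\|Df\|_{L^1(Q_R)}+\|Df\|^{\rho_0}_{L^{\vartheta_0,\rho_0}(Q_R)}\Big)\\
&\quad+\frac c{R^2}\int_{Q_R}\Big((\nu+|Du|)^2+\nu^{p-\bar p}(\nu+|Du|)^{\bar p}\Big)dz,
\end{split}
\end{equation}
where $c=c(n,p)$.
\end{thm}

Since $\rho_0>\vartheta_0$, the space $L^{\vartheta_0,\rho_0}$ is strictly larger than $L^{\vartheta_0}$. For $p\ge2$, \eqref{mainest} implies the estimate of \cite{AP}. Neither assumption of Theorem \ref{T1} can be relaxed. Below, $g^*$ is the decreasing rearrangement of $|g|$.

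\begin{thm}\label{T2}
\emph{(a)} If $1<p<\frac{2n}{n+2}$, there is a weak solution with $f=0$ for which \eqref{reg} fails.

\emph{(b)} Let $p>1$ satisfy $p\ge\frac{2n}{n+2}$, and let $g:\Omega_T\to\R$ be any measurable function that is not in $L^{\vartheta_0,\rho_0}(\Omega_T)$. Then there is a compactly supported weak solution, with $|Df|^*\le g^*$, for which \eqref{reg} fails.
\end{thm}

Thus, for a rearrangement-invariant space $X$ on $\Omega_T$, the condition $|Df|\in X$ implies \eqref{reg} for all weak solutions \emph{if and only if}
\[
p\ge\frac{2n}{n+2}\qquad\text{and}\qquad X\subset L^{\vartheta_0,\rho_0}(\Omega_T).
\]

The proof of Theorem \ref{T1} uses difference quotients of $u$ itself, without regularizing the equation. We estimate the energy separately on each dyadic level of $|Du|$, as Boccardo and Gallou\"et \cite{BG} do for the levels of $u$ in problems with measure data. We take the supremum in time \emph{before} summing over the levels. This yields the Lorentz index, much as truncation yields the Lorentz form of Sobolev's inequality \cite{Tar}. For $p<2$ the field $H_{p-1}$ is not Lipschitz near $\{|\xi|=\nu\}$, and we handle this by estimating the differences of all step sizes together. The case $p=\frac{2n}{n+2}$ needs an additional iteration of De Giorgi type.

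The same estimates show what remains true below $\vartheta_0$. For $1\le\vartheta<\vartheta_0$ define $\mu(\vartheta)$ and $q(\vartheta)$ by
\[
\mu(\vartheta):=\max\Big\{p,\ \frac{(np+2-n)\vartheta}{n+2-2\vartheta}\Big\},\qquad \frac2{q(\vartheta)}=\frac1\vartheta+\frac1{\mu(\vartheta)}.
\]
Then $q(1)=\frac{2p}{p+1}$, and $q(\vartheta)\to2$ as $\vartheta\to\vartheta_0$.

\begin{thm}\label{T3}
Let $p>1$ satisfy $p\ge\frac{2n}{n+2}$, and let $u$ be a weak solution. If $Df\in L^\vartheta_\loc(\Omega_T)$ with $1<\vartheta<\vartheta_0$, then $DH_{p/2}(Du)\in L^{q}_\loc(\Omega_T)$ for $q=q(\vartheta)$. If $Df$ is a Radon measure on $\Omega_T$, the same holds for all $1\le q<q(1)$. For each $\vartheta\in[1,\vartheta_0)$ and $q>q(\vartheta)$, the conclusion fails for some solution with $Df\in L^\vartheta(\Omega_T)$.
\end{thm}

If $f$ is square integrable, no summability is lost at all.

\begin{thm}\label{T4}
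Let $p\ge2$ and $f\in L^2_\loc(\Omega_T)$, and let $Df$ be a Radon measure on $\Omega_T$. Then every weak solution satisfies \eqref{reg}. This statement becomes false after any one of the following changes:
\begin{itemize}
\item[\emph{(i)}] the assumption $f\in L^2_\loc$ is replaced by $f\in L^s_\loc$ with $s<2$;
\item[\emph{(ii)}] $H_{p/2}$ is replaced by $H_\lambda$ with $0<\lambda<p/2$;
\item[\emph{(iii)}] the assumption on $Df$ is replaced by $f\in L^1(0,T;W^{s,1}(\Omega))$ for all $s\in(0,1)$.
\end{itemize}
\end{thm}

The examples for (ii) and (iii) are built from the oscillating cones of Kim \cite[Lemma 2.5]{Kim}. Our last result gives a full time derivative of $H_{p/2}(Du)$, although $f$ has no regularity in time. See \cite{FS} for time regularity in systems of $p$-Laplace type.

\begin{thm}\label{T5}
Let $p\ge2$ and $Df\in L^\vartheta_\loc(\Omega_T)$ with
\[
\vartheta\ge\vartheta_1:=2+\frac{(n-2)(p-2)}{(n+2)(p-1)},
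\]
where the inequality is strict if $n=2<p$. Then every weak solution satisfies
\[
H_{\frac p2}(Du)\in W^{1,2}_\loc(\Omega_T,\R^n),\qquad u_t-f\in L^\infty_\loc(0,T;L^2_\loc(\Omega)).
\]
The first conclusion fails in general if $\vartheta<\vartheta_1$.
\end{thm}

The regularity assertions above also hold for $\nu=0$, with the same proofs. We do not settle whether \eqref{reg} holds for $\nu>0$ and $f\in L^\infty(0,T;C^{0,s}(\Omega))$ when $s<1$ is close to $1$. Theorem \ref{T4}(iii) shows that a full derivative is needed only in the $L^1$ scale.

Section \ref{S2} collects the tools, and Section \ref{S3} contains the estimates on level sets. Sections \ref{S4}--\ref{S6} prove the regularity assertions. All counterexamples are in Section \ref{S7}.

\section{Notations and preliminaries}\label{S2}

We write $z=(x,t)$ and $Q_R=B_R(x_0)\times(t_0-R^2,t_0)$. The conjugate of an exponent $s$ is $s'$, and suprema in time are essential suprema. We abbreviate
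\[
A:=H_{p-1},\qquad H:=H_{\frac p2},\qquad b:=n(p-1)+2,\qquad \kappa:=\frac{n+2}n,
\]
and $\M(\xi,\tilde\xi):=\langle A(\xi)-A(\tilde\xi),\xi-\tilde\xi\rangle$. The function $\nu^{-1}u(x,\nu^{2-p}t)$ solves \eqref{eq} with threshold $1$ and datum $\nu^{1-p}f(x,\nu^{2-p}t)$. Until the end of Section \ref{S6} we therefore assume $0\le\nu\le1$. Constants $c$ depend only on $n$, $p$ and the exponents in use. Constants $C$ may also depend on the solution, the datum and the cylinder.

\begin{lem}\label{alg}
Let $p>1$. There is a decomposition $A=A_0+A_1$, with $|A_0|\le1$ and $A_0(\xi)=0$ for $|\xi|>2$, such that for all $\xi,\tilde\xi\in\R^n$
\begin{align}
|H(\xi)-H(\tilde\xi)|^2&\le c\,\M(\xi,\tilde\xi),\label{a1}\\
|A_1(\xi)-A_1(\tilde\xi)|&\le c\,(1+|\xi|+|\tilde\xi|)^{\frac{\bar p-2}2}|H(\xi)-H(\tilde\xi)|,\label{a2}\\
|A_0(\xi)|\,|\xi-\tilde\xi|^2&\le c\,(1+|\tilde\xi|)\,\M(\xi,\tilde\xi).\label{a3}
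\end{align}
If $p\ge2$, then \eqref{a2} also holds with $A$ in place of $A_1$.
\end{lem}

\begin{proof}
Write $\xi=s\omega$ and $\tilde\xi=\tilde s\tilde\omega$ with $s,\tilde s\ge0$ and unit vectors $\omega,\tilde\omega$. Put $a=(s-\nu)_+$ and $\tilde a=(\tilde s-\nu)_+$. Then
\begin{align*}
\M(\xi,\tilde\xi)&=(a^{p-1}-\tilde a^{p-1})(s-\tilde s)+\tfrac12(a^{p-1}\tilde s+\tilde a^{p-1}s)|\omega-\tilde\omega|^2,\\
|H(\xi)-H(\tilde\xi)|^2&=(a^{p/2}-\tilde a^{p/2})^2+(a\tilde a)^{p/2}|\omega-\tilde\omega|^2.
\end{align*}
By the Cauchy--Schwarz inequality, $(a^{p/2}-\tilde a^{p/2})^2\le c(a^{p-1}-\tilde a^{p-1})(a-\tilde a)$. Also $2(a\tilde a)^{p/2}\le a^{p-1}\tilde a+\tilde a^{p-1}a$. This gives \eqref{a1}, which for $p\ge2$ is contained in \cite{BCS}.

We have $A=|H|^{(p-2)/p}H$. Set $A_1=\chi(|H|)A$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. The derivative of $y\mapsto\chi(|y|)|y|^{(p-2)/p}y$ is bounded by $c(1+|y|)^{(\bar p-2)/p}$, and for $p\ge2$ this is also true without the factor $\chi$. This proves \eqref{a2} and the last assertion.

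If $A_0(\xi)\ne0$, then $0<a\le1$, $s\le2$ and $|A_0(\xi)|\le a^{p-1}$. Now $|\xi-\tilde\xi|^2=(s-\tilde s)^2+s\tilde s|\omega-\tilde\omega|^2$ and $a^{p-1}s\tilde s|\omega-\tilde\omega|^2\le4\M(\xi,\tilde\xi)$. Hence \eqref{a3} follows from
\[
a^{p-1}|s-\tilde s|\le c(1+\tilde s)|a^{p-1}-\tilde a^{p-1}|.
\]
For $a/2\le\tilde a\le2a$, this inequality is a consequence of the mean value theorem. Otherwise $|a^{p-1}-\tilde a^{p-1}|\ge a^{p-1}/c$ and $|s-\tilde s|\le2(1+\tilde s)$.
\end{proof}

On a cylinder $Q=B\times I$ we use the interpolation inequality \cite[Chapter I, Proposition 3.1]{DiB}
\begin{equation}\label{inter}
\int_Q|v|^{2\kappa}dz\le c\Big(\sup_{t\in I}\int_Bv^2dx\Big)^{2/n}\int_Q|Dv|^2dz,
\end{equation}
valid for $v\in L^\infty(I;L^2(B))\cap L^2(I;W^{1,2}_0(B))$.

For $1<\vartheta,\rho<\infty$ the Lorentz space $L^{\vartheta,\rho}$ is defined by the finiteness of
\[
\|g\|_{\vartheta,\rho}^\rho:=\int_0^\infty\big(s^{1/\vartheta}g^*(s)\big)^\rho\frac{ds}s
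=\vartheta\int_0^\infty k^{\rho-1}\,|\{|g|>k\}|^{\rho/\vartheta}\,dk.
\]
One has $\int|g_1g_2|\le\|g_1\|_{\vartheta,\rho}\|g_2\|_{\vartheta',\rho'}$. On sets of finite measure, $L^\vartheta\subset L^{\vartheta,\rho}\subset L^s$ for $s<\vartheta\le\rho$; see \cite[Chapter 4]{BS}.

\subsection{Difference quotients}

For a unit vector $e$ and $h\ne0$, let $\Delta_hg(x,t)=(g(x+he,t)-g(x,t))/h$. We use the following standard facts (cf.\ \cite[Chapter 8]{Giu}). If one factor has compact support in $x$, then $\int g_1\Delta_hg_2=-\int g_2\Delta_{-h}g_1$. If $Dg\in L^q_\loc$ with $1\le q<\infty$, then $\Delta_hg=\int_0^1\partial_eg(\cdot+\sigma he)\,d\sigma$, and $\Delta_hg\to\partial_eg$ in $L^q_\loc$. If $Dg$ is a measure, the $L^1$ norm of $\Delta_hg$ is bounded by the mass of $Dg$ on a slightly larger set. Conversely, if $q>1$ and $\Delta_hg$ is bounded in $L^q_\loc$, then $\partial_eg\in L^q_\loc$.

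\section{\textit{A priori} estimates}\label{S3}

In this section $p>1$ is arbitrary and $u$ is a weak solution. We fix a cylinder $Q=B\times I\Subset\Omega_T$ and a smooth function $0\le\zeta\le1$ on $\overline Q$ that vanishes near the parabolic boundary, with
\[
|D\zeta|^2+|D^2\zeta|\le L,\qquad|\partial_t\zeta|\le L'.
\]
We also fix $0<\eta\le\frac12\min\{1,p-1\}$. Integrals and level sets are taken within $Q$. The step $|h|$ is less than half the distance from the support of $\zeta$ to $\partial B\times I$.

\begin{prop}\label{P1}
Let $Df$ be a Radon measure. Then $DH(Du)\in L^q_\loc(\Omega_T)$ for all $1\le q<\frac{2p}{p+1}$, and
\begin{equation}\label{low}
\int\frac{\zeta^2|DH(Du)|^2}{(1+|Du|)^{1+\eta}}\,dz\le c\,\Gamma,
\end{equation}
where $\Gamma:=|Df|(Q)+\int\big(L(1+|Du|)^{\bar p-1+\eta}+L'|Du|\big)dz$.
\end{prop}

\begin{proof}
Note that $\Gamma<\infty$, because $\bar p-1+\eta<p$.

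\emph{Step 1: the basic inequality.} Put $w_h=\Delta_hu$ and
\[
U_h=1+|Du|+|Du(\cdot+he)|,\qquad \M_h=h^{-2}\M\big(Du,Du(\cdot+he)\big).
\]
Let $\psi\in C^2(\R)$ be convex, with $\psi(0)=\psi'(0)=0$ and with $\psi',\psi''$ bounded. We test the equation $\partial_tw_h-\dv\Delta_hA(Du)=\Delta_hf$ with $\zeta^2\psi'(w_h)$. For every $t_1\in I$ this gives
\begin{equation}\label{id}
\begin{split}
&\int_{B\times\{t_1\}}\zeta^2\psi(w_h)\,dx+\int_{\{t<t_1\}}\zeta^2\psi''(w_h)\M_h\,dz\\
&\quad=\int_{\{t<t_1\}}\Big(\zeta^2\psi'(w_h)\Delta_hf+\psi(w_h)\partial_t\zeta^2-\psi'(w_h)\langle\Delta_hA(Du),D\zeta^2\rangle\Big)dz.
\end{split}
\end{equation}
To justify this, mollify the equation in $x$ and pass to the limit, using $w_h\in C^0(L^2)\cap L^p(W^{1,p})$, $\Delta_hA(Du)\in L^{p'}$ and $\Delta_hf\in L^1$.

Write $I_\psi(h)=\int\zeta^2\psi''(w_h)\M_h\,dz$, and split $A=A_0+A_1$ in the last term of \eqref{id}. For $A_1$ we use \eqref{a2}, \eqref{a1} and Young's inequality. For $A_0$ we move $\Delta_h$ to the other factor. Since $w_h(\cdot-he)=w_{-h}$,
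\[
\Delta_{-h}\big(\psi'(w_h)D\zeta^2\big)=\frac{\psi'(w_h)-\psi'(w_{-h})}h\,D\zeta^2+\psi'(w_{-h})\,\Delta_{-h}D\zeta^2.
\]
With the convention $0/0=0$, we obtain
\begin{equation}\label{basic}
\begin{split}
&\sup_t\int_B\zeta^2\psi(w_h)\,dx+I_\psi(h)\\
&\quad\le c\int\Big(\zeta^2|\psi'(w_h)||\Delta_hf|+|D\zeta|^2U_h^{\bar p-2}\frac{\psi'(w_h)^2}{\psi''(w_h)}+|\partial_t\zeta|\psi(w_h)\Big)dz+c\,T_h,
\end{split}
\end{equation}
where
\begin{align*}
T_h:={}&\frac{\sqrt L}{|h|}\sum_\pm\int\zeta|A_0(Du)|\,|\psi'(w_{\pm h})-\psi'(\partial_eu)|\,dz\\
&+\int|A_0(Du)|\,|\psi'(w_{-h})|\,|\Delta_{-h}D\zeta^2|\,dz.
\end{align*}

\emph{Step 2: an estimate for $T_h$.} Define $\psi_*$ by $\psi_*''(s)=(1+|s|)^{-1-\eta}$, and put $I_*=I_{\psi_*}$. We claim that for every measurable $E\subset\operatorname{supp}\zeta$,
\begin{equation}\label{key}
\begin{split}
&\frac1{|h|}\int_E\zeta|A_0(Du)|\min\{1,|w_h-\partial_eu|\}\,dz\\
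&\qquad\le c\int_0^1\sigma^{1/4}I_*(\sigma h)^{1/2}\Big(\int_EU_{\sigma h}\,dz\Big)^{1/2}d\sigma.
\end{split}
\end{equation}
Fix a point with $A_0(Du)\ne0$, so that $|Du|\le2$ there. Let $g(\sigma)=|Du(x+\sigma he,t)-Du(x,t)|$, and let $\sigma_*$ be the largest number in $[0,1]$ with $\int_0^{\sigma_*}g\le1$. For almost every such point,
\[
\min\{1,|w_h-\partial_eu|\}\le\int_0^{\sigma_*}g\,d\sigma,\qquad |w_{\sigma h}|\le2+\frac1\sigma\quad\text{for a.e. }\sigma\le\sigma_*.
\]
The second inequality gives $1\le c\,\sigma^{-3/2}\psi_*''(w_{\sigma h})$. By \eqref{a3} and $|A_0|\le1$, for these $\sigma$ we have
\[
|A_0(Du)|\,g(\sigma)\le c\,\sigma|h|(U_{\sigma h}\M_{\sigma h})^{1/2}\le c\,\sigma^{1/4}|h|\big(U_{\sigma h}\,\psi_*''(w_{\sigma h})\M_{\sigma h}\big)^{1/2}.
\]
Integration and the Cauchy--Schwarz inequality yield \eqref{key}.

\emph{Step 3: conclusion.} We have $|\psi_*'|\le c$ and $|\psi_*'(s)-\psi_*'(\tilde s)|\le c\min\{1,|s-\tilde s|\}$. Thus \eqref{basic}, H\"older's inequality and \eqref{key} give
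\[
I_*(h)\le c\,\Gamma+c\,\Gamma^{1/2}\sum_\pm\int_0^1\sigma^{1/4}I_*(\pm\sigma h)^{1/2}d\sigma.
\]
The quantity $J(r)=\sup_{0<|h|\le r}h^2I_*(h)$ is finite, since $Du\in L^p$. Multiplying by $h^2$, we find
\[
J(r)\le c\,\Gamma r^2+c\,\Gamma^{1/2}r\,J(r)^{1/2}\int_0^1\sigma^{-3/4}d\sigma.
\]
Hence $J(r)\le c\,\Gamma r^2$, that is,
\begin{equation}\label{Istar}
I_*(h)\le c\,\Gamma\qquad\text{for all small }h\ne0.
\end{equation}
By \eqref{a1} and H\"older's inequality, $\zeta\Delta_hH(Du)$ is bounded in $L^q$ with $\frac1q=\frac12+\frac{1+\eta}{2p}<1$. Since $\eta$ may be arbitrarily small, the first assertion follows. Fatou's lemma then gives \eqref{low}.
\end{proof}

\begin{prop}\label{P2}
Let $Df\in L^1_\loc(\Omega_T)$ and $k\ge4$. Set
\[
Y(k):=\int_{\{|Du|>k\}}\Big(\zeta^2|Df|+L\,k^{-\eta}|Du|^{\bar p-1+\eta}+L'|Du|\Big)dz.
\]
Then
\begin{gather}
\sup_t\int_{\{|Du(\cdot,t)|>4k\}}\zeta^2|Du|\,dx+\frac1k\int_{\{4k<|Du|\le8k\}}\zeta^2|DH(Du)|^2dz\le c\,Y(k),\label{lev}\\
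\int_{\{|Du|>8k\}}\zeta^{2\kappa}dz\le c\,k^{-b/n}\,Y(k)^\kappa.\label{meas}
\end{gather}
\end{prop}

\begin{proof}
In \eqref{basic} take $\psi(s)=k\psi_1(s/k)$, where $\psi_1''(s)=(|s|-1)_+|s|^{-2-\eta}$. The functions $\psi$, $\psi'$ and $(\psi')^2/\psi''$ are continuous and vanish on $[-k,k]$. They are bounded by $c|s|$, $c$ and $c\,k^{-\eta}|s|^{1+\eta}$, respectively. As $h\to0$, the integral on the right of \eqref{basic} therefore converges to a limit not exceeding $c\,Y(k)$.

Where $A_0(Du)\ne0$ we have $|\partial_eu|\le2$. So the integrands in $T_h$ vanish outside the sets $\{|w_{\pm h}-\partial_eu|\ge1\}$, whose measure tends to zero. Since $U_{\sigma h}$ is bounded in $L^p$, \eqref{key} and \eqref{Istar} show that $T_h\to0$. By Fatou's lemma,
\[
\int_{B\times\{t\}}\zeta^2\psi(\partial_eu)\,dx+\int\zeta^2\psi''(\partial_eu)|\partial_eH(Du)|^2dz\le c\,Y(k)
\]
for every $e$ and every $t$ with $u(\cdot,t)\in W^{1,p}(B)$.

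We integrate this over $e\in S^{n-1}$. If $|\xi|>4k$ and $e$ lies in the cap $\{\langle e,\xi\rangle\ge|\xi|/2\}$, then $\psi(\langle e,\xi\rangle)\ge|\xi|/c$. If also $|\xi|\le8k$, then $\psi''(\langle e,\xi\rangle)\ge1/(ck)$. For any matrix $P$, the integral of $|Pe|^2$ over the cap is at least $|P|^2/c$. This proves \eqref{lev}.

Let $\phi$ equal $0$ below $(4k-\nu)^{p/2}$, equal $1$ above $(8k-\nu)^{p/2}$, and be affine in between. Then $|\phi'|\le c\,k^{-p/2}$. By \eqref{lev}, the function $v=\zeta\phi(|H(Du)|)$ satisfies
\[
\sup_t\int_Bv^2dx\le c\,k^{-1}Y(k),\qquad\int|Dv|^2dz\le c\,k^{1-p}Y(k).
\]
Since $p-1+\frac2n=\frac bn$, inequality \eqref{inter} gives \eqref{meas}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

We prove a weighted version, which is also needed later. For $\gamma>0$ put
\[
m(\gamma)=\frac bn+\kappa\gamma,\qquad\vartheta(\gamma)=\frac{b+(n+2)\gamma}{b+2\gamma},\qquad\rho(\gamma)=\frac{n\,m(\gamma)}b.
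\]
The function $\vartheta(\gamma)$ increases from $1$ to $\frac{n+2}2$, and
\begin{equation}\label{expo}
\vartheta'=\frac m\gamma,\qquad\rho'=\frac{\vartheta'}\kappa,\qquad\rho>\vartheta,\qquad m=\frac{b\,\vartheta}{n+2-2\vartheta}.
\end{equation}
Moreover $\vartheta(1)=\vartheta_0$, $\rho(1)=\rho_0$ and $m(1)=p+\frac4n$. With $Q$ and $\zeta$ as in Section \ref{S3}, set
\begin{align*}
\mathcal E_\gamma&:=\sup_t\int_B\zeta^2|Du|^{1+\gamma}dx+\int\zeta^2(1+|Du|)^{\gamma-1}|DH(Du)|^2dz,\\
\Lambda_\gamma&:=\|Df\|_{L^1(Q)}+\int\big(L(1+|Du|)^{\bar p-1+\gamma}+L'(1+|Du|)^{1+\gamma}\big)dz.
\end{align*}

\begin{prop}\label{P3}
Let $p>1$ satisfy $p\ge\frac{2n}{n+2}$. Suppose that $m(\gamma)>p$ and $Df\in L^{\vartheta(\gamma),\rho(\gamma)}_\loc(\Omega_T)$. Then $Du\in L^{m(\gamma)}_\loc(\Omega_T)$, $\Lambda_\gamma<\infty$, and
\begin{equation}\label{weighted}
\mathcal E_\gamma\le c\,\Lambda_\gamma+c\,\|Df\|^{\rho(\gamma)}_{L^{\vartheta(\gamma),\rho(\gamma)}(Q)}.
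\end{equation}
\end{prop}

\begin{proof}
In Steps 1 and 2 we allow any $\gamma>0$, but we assume that $Du\in L_\loc^{\bar p-1+\gamma}$, so that $\Lambda_\gamma<\infty$. Steps 3 and 4 remove this assumption.

\smallskip\noindent\textbf{Step 1: summation over the levels.} Take $\eta=\frac12\min\{1,p-1,\gamma\}$. For $J\ge6$ set
\[
E_j=2^{j\gamma}Y(2^j),\qquad S_J=\sum_{j=2}^JE_j<\infty,\qquad W=\zeta^2\min\{|Du|,2^J\}^\gamma.
\]
Summing geometric series gives the first of the inequalities
\begin{equation}\label{sum}
S_J\le c\int|Df|\,W\,dz+c\,\Lambda_\gamma,\qquad\mathcal E_\gamma\le c\sup_JS_J+c\,\Lambda_\gamma.
\end{equation}
For the second, use \eqref{lev} on $\{|Du|>16\}$. On the complement, use \eqref{low} and $\sup_t\int_B\zeta^2dx\le2L'|Q|$.

\smallskip\noindent\textbf{Step 2: the Lorentz estimate.} By \eqref{meas},
\begin{equation}\label{meas2}
\int_{\{|Du|>2^l\}}\zeta^{2\kappa}dz\le c\,2^{-lm}E_{l-3}^\kappa\qquad(l\ge5).
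\end{equation}
Let $i\ge5$. At a point where $W>2^{i\gamma}$, there is an integer $l\in[i,J)$ such that $2^l<\min\{|Du|,2^J\}\le2^{l+1}$. Then $\zeta^2>2^{(i-l-1)\gamma}$ at that point. Since $m-\kappa\gamma=b/n$, it follows from \eqref{meas2} that
\[
2^{im}\,|\{W>2^{i\gamma}\}|\le c\sum_{l=i}^{J-1}2^{-(l-i)b/n}E_{l-3}^\kappa.
\]
We raise this to the power $1/\kappa<1$ and sum over $i$. By \eqref{expo},
\[
\|(W-2^{5\gamma})_+\|_{\vartheta',\rho'}^{\rho'}\le c\sum_{i\ge5}\big(2^{im}|\{W>2^{i\gamma}\}|\big)^{1/\kappa}\le c\,S_J.
\]
Thus \eqref{sum} gives $S_J\le c\|Df\|_{\vartheta,\rho}\,S_J^{1/\rho'}+c\,\Lambda_\gamma$. Young's inequality bounds $S_J$ uniformly in $J$, and \eqref{weighted} follows. Since $\sum_jE_j^\kappa<\infty$, \eqref{meas2} also gives $Du\in L^m_\loc$.

\smallskip\noindent\textbf{Step 3: iteration.} The assumption on $Df$ remains true when $\gamma$ is decreased. Suppose that $Du\in L^s_\loc$ with $p\le s<\bar p-1+\gamma$. Steps 1 and 2 apply with $s+1-\bar p$ in place of $\gamma$. They improve the exponent $s$ by
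\[
m(s+1-\bar p)-s=p-\bar p+\frac2n(s+2-\bar p).
\]
This gain increases with $s$. If $p>\frac{2n}{n+2}$, it is positive at $s=p$, and finitely many steps give $Du\in L^{\bar p-1+\gamma}_\loc$. If $p=\frac{2n}{n+2}$, it is positive for every $s>p$. In that case it remains to prove that $Du\in L^s_\loc$ for some $s>p$.

\smallskip\noindent\textbf{Step 4: the case $p=\frac{2n}{n+2}$.} Here $m(p-1)=\vartheta(p-1)=p$. Since $m(\gamma)>p$, we have $Df\in L^\theta_\loc$ for some finite $\theta>p$. Put $\beta=1-p/\theta$ and $N=16^{n/\beta}$. Fix $Q_R\Subset\Omega_T$ and $K\ge4$, and set
\[
Q^j=Q_{(1+2^{-j})R/2},\qquad k_j=N^jK,\qquad y_j=\sup_{k\ge k_j}k^p\,|Q^j\cap\{|Du|>k\}|.
\]
Apply Proposition \ref{P2} on $Q^j$, with $\zeta=1$ on $Q^{j+1}$ and $L,L'\le C4^j$. By H\"older's and Chebyshev's inequalities, $\int_{\{|Du|>k\}}|Df|\le Ck^{-p/\theta'}=Ck^{1-p-\beta}$. Since $\bar p=2$ and $1+\eta<p$, we obtain
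\[
Y(k)\le C4^jk^{1-p}(y_j+k^{-\beta})\qquad\text{for }k\ge k_j.
\]
For this value of $p$ we have $p-\frac bn+(1-p)\kappa=0$. Hence \eqref{meas} gives
\[
y_{j+1}\le C_0\,16^j\,(y_j+k_j^{-\beta})^\kappa,
\]
with $C_0$ independent of $j$ and $K$.

Choose $\varepsilon>0$ with $C_0\varepsilon^{2/n}\le\frac12N^{-\beta/2}$. Since $Du\in L^p$, we can then choose $K$ so large that $y_0\le\varepsilon/2$ and $K^{-\beta}\le\varepsilon/2$. By induction, $y_j+k_j^{-\beta}\le\varepsilon N^{-\beta j/2}$ for all $j$. Therefore $Du\in L^s(Q_{R/2})$ for every $s<p+\beta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Proposition \ref{P3} with $\gamma=1$ to $\nu^{-1}u(x,\nu^{2-p}t)$, on the cylinder corresponding to $Q_R$. A cut-off that equals $1$ on the cylinder corresponding to $Q_{R/2}$ can be chosen with $L=cR^{-2}$ and $L'=c\,\nu^{2-p}R^{-2}$. Return to the original variables in \eqref{weighted} and multiply by $\nu^2$. Since $\rho_0\big(1-p+\frac{p-2}{\vartheta_0}\big)=-2$, the result is \eqref{mainest}.
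\end{proof}

\section{Less integrable data: Theorems \ref{T3} and \ref{T4}}\label{S5}

\begin{proof}[Proof of the regularity in Theorem \ref{T3}]
The case of a measure is Proposition \ref{P1}. Otherwise write $\vartheta=\vartheta(\tilde\gamma)$ with $0<\tilde\gamma<1$. By \eqref{expo}, $\mu:=\mu(\vartheta)=\max\{p,m(\tilde\gamma)\}$. Put $\gamma=\mu/\vartheta'$. We claim that $\gamma<1$, $Du\in L^\mu_\loc$ and $\mathcal E_\gamma<\infty$.

If $m(\tilde\gamma)>p$, then $\gamma=\tilde\gamma$ and Proposition \ref{P3} applies. If $m(\tilde\gamma)\le p$, choose $\gamma_*\ge\tilde\gamma$ with $m(\gamma_*)=p$. Since $m(1)>p$ and $m(p-1)\ge p$, we have $\gamma_*<1$ and $\gamma_*\le p-1$. Moreover $\gamma\le p/\vartheta(\gamma_*)'=\gamma_*$. Thus $\bar p-1+\gamma\le p$ and $\Lambda_\gamma<\infty$. The claim now follows from \eqref{sum} and $\int|Df|W\le\|Df\|_{L^\vartheta(Q)}\|Du\|^\gamma_{L^p(Q)}$.

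Finally, H\"older's inequality gives $DH(Du)\in L^q_\loc$ with $\frac2q=1+\frac{1-\gamma}\mu=\frac1\vartheta+\frac1\mu$.
\end{proof}

\begin{proof}[Proof of the regularity in Theorem \ref{T4}]
Since $f\in L^2_\loc$, identity \eqref{id} also holds for $\psi(s)=s^2/2$. Using \eqref{a1}, and \eqref{a2} for $A$, we get
\[
X_h^2:=\int\zeta^2|\Delta_hH(Du)|^2dz\le C+c\,\Big|\int\zeta^2w_h\,\Delta_hf\,dz\Big|.
\]
Let $G(\xi)=(|\xi|-2)_+\xi/|\xi|$, so that $|\xi-G(\xi)|\le2$. Since $p\ge2$, $G$ is a Lipschitz function of $H$. Indeed, it is obtained from $H$ through the map $y\mapsto(|y|^{2/p}+\nu-2)_+\,y/|y|$. Put $G_\sigma=\langle G(Du(\cdot+\sigma he)),e\rangle$. Then $|w_h-\int_0^1G_\sigma\,d\sigma|\le2$, and therefore
\[
\Big|\int\zeta^2w_h\,\Delta_hf\,dz\Big|\le2|Df|(Q)+\|f\|_{L^2(Q)}\int_0^1\|\Delta_{-h}(\zeta^2G_\sigma)\|_{L^2(Q)}\,d\sigma.
\]
A translation by at most $|h|$ changes $\zeta^2$ by at most $C|h|$. The product rule and a change of variables thus give
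\[
\|\Delta_{-h}(\zeta^2G_\sigma)\|_{L^2(Q)}\le\|\zeta\Delta_hG(Du)\|_{L^2(Q)}+C\|Du\|_{L^2(Q)}\le cX_h+C.
\]
Hence $X_h^2\le C+CX_h$. So $X_h$ is bounded as $h\to0$, which proves \eqref{reg}.
\end{proof}

\section{The time derivative: Theorem \ref{T5}}\label{S6}

\begin{proof}[Proof of the regularity in Theorem \ref{T5}]
We may assume $\vartheta<\infty$. Proposition \ref{P3} applies with some $\gamma$ such that
\begin{equation}\label{choice}
\gamma\ge2p-3,\qquad\frac{p-2}{m(\gamma)}+\frac2\vartheta\le1.
\end{equation}
Indeed, for $p=2$ take $\gamma=1$. For $n=2<p$ every large $\gamma$ will do. For $n\ge3$ and $p>2$ take $\gamma=\frac{n(2p-3)+2}{n-2}$, for which $\vartheta(\gamma)=\vartheta_1$ and $\frac{p-2}{m(\gamma)}=1-\frac2{\vartheta_1}$.

In particular \eqref{reg} holds, and $Du\in L^m_\loc$ with $m=m(\gamma)>3p-4$. Thus $A(Du)\in L^2_\loc$ and $|Du|^{p-2}\in L^3_\loc$. By the chain rule, $V:=\dv A(Du)=u_t-f$ satisfies $|V|\le c|Du|^{(p-2)/2}|DH(Du)|$. Hence \eqref{choice} gives
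\begin{equation}\label{fin}
(1+|Du|)^{p-2}\big(V^2+|Df|^2\big)\in L^1_\loc(\Omega_T).
\end{equation}

For small $h>0$, let $\delta_h$ be the difference quotient in time and let $[g]_h=\frac1h\int_t^{t+h}g\,ds$. The function $w=[V]_h=\delta_hu-[f]_h$ satisfies
\[
\partial_tw=\dv\delta_hA(Du),\qquad Dw=\delta_hDu-[Df]_h\in L^2_\loc.
\]
We test the first equation with $\zeta^2\psi'(w)$, where $\psi(0)=\psi'(0)=0$ and $\psi''(s)=(1+|s|/K)^{-4/3}$. Note that $\psi''\le1$ and
\[
\frac{\psi'(s)^2}{\psi''(s)}\le c\,\omega_K(s),\qquad \omega_K(s):=\min\{s^2,K^{2/3}|s|^{4/3}\}.
\]
Put $U=1+|Du|+|Du(\cdot,\cdot+h)|$. Lemma \ref{alg} and Young's inequality give
\begin{align*}
&\sup_t\int_B\zeta^2\psi(w)\,dx+\int\zeta^2\psi''(w)|\delta_hH(Du)|^2dz\\
&\qquad\le C\int_Q\Big(U^{p-2}\big(|[Df]_h|^2+\omega_K(w)\big)+w^2\Big)dz,
\end{align*}
with $C$ independent of $h$ and $K$.

Fix $K$ and let $h\to0$. Then $w\to V$ in $L^2$ and $\omega_K(w)\to\omega_K(V)$ in $L^{3/2}$. Also $[Df]_h\to Df$ in $L^\vartheta$ and $U\to1+2|Du|$ in $L^m$. So the right-hand side converges, and by \eqref{fin} its limit is bounded independently of $K$. Taking $K=1$ and using H\"older's inequality, we see that $\zeta\delta_hH(Du)$ is bounded in $L^{6/5}$. Hence $\partial_tH(Du)\in L^{6/5}_\loc$. For general $K$, Fatou's lemma now gives
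\[
\sup_t\int_B\zeta^2\psi(V)\,dx+\int\zeta^2\psi''(V)|\partial_tH(Du)|^2dz\le C.
\]
Letting $K\to\infty$ proves both assertions.
\end{proof}

\section{Counterexamples}\label{S7}

By translation and scaling we may assume that $0\in\Omega$ and $\nu=1$.

\subsection{The range of $p$}

\begin{proof}[Proof of Theorem \ref{T2}(a)]
Here $n\ge3$. Put $s=\frac{np}{n-2}$. Since $\frac1p-\frac12>\frac1n$, we can choose $\beta$ with
\[
\max\Big\{\frac1n,\ \frac1s-\frac12\Big\}<\beta<\frac1p-\frac12.
\]
Fix a ball $B\Subset\Omega$ centered at $0$ and a function $0\ne\chi\in C_0^\infty(B)$. For $v=2^{-j}$ set
\[
\Phi_j(x)=v^{\beta-1/2}\chi(v^{-1/n}x)\sin(v^{-\beta}x_1),\qquad\phi_j=\partial_1\Phi_j.
\]
Then $\liminf_j\|\phi_j\|_{L^2}>0$, while
\[
\varepsilon_j:=\|D\phi_j\|_{L^p}+\|\Phi_j\|_{L^{s'}}\le C\big(v^{\frac1p-\frac12-\beta}+v^{\beta+\frac12-\frac1s}\big)\to0.
\]
By the uniform boundedness principle, there is $u_0\in L^2(\Omega)$ such that $\varepsilon_j^{-1}\int u_0\phi_j\,dx$ is unbounded.

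Let $u$ be the $L^2$ gradient flow, starting from $u_0$, of the convex lower semicontinuous functional $\frac1p\int_\Omega(|Du|-1)_+^p\,dx$ with domain $W^{1,p}_0(\Omega)\cap L^2(\Omega)$. By \cite[Th\'eor\`eme 3.6]{Bre}, $u\in C^0([0,T];L^2(\Omega))$ and the functional is integrable in time along $u$. Thus $u$ is a weak solution with $f=0$.

If \eqref{reg} held, Sobolev's embedding would give $Du(\cdot,t)\in L^s(B)$ for some $t$. Then
\[
\Big|\int u_0\phi_j\,dx\Big|\le\Big|\int\partial_1u(\cdot,t)\,\Phi_j\,dx\Big|+\int_0^t\!\!\int|A(Du)||D\phi_j|\,dz\le C\varepsilon_j,
\]
a contradiction.
\end{proof}

\subsection{The integrability of the datum}

\begin{lem}\label{bump}
Let $k_j\ge1$, $M_j>0$ and $N_j\in\mathbb N$. Set
\[
\tau_j=\frac{k_j}{M_j},\qquad r_j^2=\frac{k_j^{p-1}}{M_j},\qquad v_j=N_jr_j^n\tau_j=N_j\,k_j^{b/2}M_j^{-(n+2)/2}.
\]
Suppose that $\sum_j\big(\tau_j+k_j^pv_j+M_jv_j\big)<\infty$ and $v_j/\tau_j\to0$. After finitely many indices are discarded, there is a compactly supported weak solution whose datum has the form $f=\sum_jf_j$. The $f_j$ have disjoint supports of measure at most $c\,v_j$, and $|Df_j|\le cM_j$, $|f_j|\le c\,r_jM_j$. Moreover,
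\begin{align*}
DH(Du)\in L^q_\loc(\Omega_T)&\ \Longrightarrow\ \sum_j(k_jM_j)^{q/2}v_j<\infty,\\
\partial_tH(Du)\in L^2_\loc(\Omega_T)&\ \Longrightarrow\ \sum_jk_j^{p-2}M_j^2v_j<\infty.
\end{align*}
\end{lem}

\begin{proof}
Let $\varphi(s)=\exp(-1/\sin^2\pi s)$, $\beta=\varphi\mathbf 1_{(1,2)}$ and $\omega=\mathbf 1_{(1,2)}-\mathbf 1_{(2,3)}$. Choose $\alpha\in C_0^\infty(0,3)$ with $0\le\alpha\le1$ and $\alpha=1$ on $[1,2]$. Dropping the index $j$, define
\[
U(x,t)=r\int_0^{|x|/r}\omega(s)\big(\alpha(t/\tau)+k\,\beta(t/\tau)\varphi(s)\big)\,ds.
\]
This function is Lipschitz and vanishes outside $B_{3r}\times(0,3\tau)$. For every $\lambda>0$ the field
\[
H_\lambda(DU)=\big(k\,\beta(t/\tau)\,\varphi(|x|/r)\big)^\lambda\,\omega(|x|/r)\frac x{|x|}
\]
is smooth. Since $k/\tau=k^{p-1}/r^2=M$, the datum $F=U_t-\dv A(DU)$ satisfies $|DF|\le cM$ and $|F|\le c\,rM$. By scaling, $\int|DH(DU)|^q$ and $\int|\partial_tH(DU)|^2$ are fixed positive multiples of $(kM)^{q/2}r^n\tau$ and $k^{p-2}M^2r^n\tau$, respectively.

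Let $u_j$ be a sum of $N_j$ spatial translates of $U$ with disjoint supports. These fit in a ball about $0$ of radius $c(v_j/\tau_j)^{1/n}$, which tends to zero. Place the $u_j$ in disjoint time intervals inside a compact subinterval of $(0,T)$. Both $\sup_t\|u_j\|_{L^2}^2$ and $\int|Du_j|^p\,dz$ are at most $c\,k_j^pv_j$. Hence $u=\sum_ju_j$ is a weak solution with the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
Put $a_j=\min\{1,2^{-j/\vartheta_0}g^*(2^{-j})\}$, so that $\sum_ja_j^{\rho_0}=\infty$. The series still diverges if we keep only the indices with $a_j\ge j^{-2}$, and we do so. For a small $\varepsilon>0$ take
\[
N_j=1,\qquad M_j=\varepsilon a_j2^{j/\vartheta_0},\qquad v_j=\varepsilon2^{-j},\qquad k_j=(v_j^2M_j^{n+2})^{1/b}.
\]
Then $k_jM_jv_j=(M_jv_j^{1/\vartheta_0})^{\rho_0}$ is a fixed multiple of $a_j^{\rho_0}$.

Let $m=\vartheta_0'=p+\frac4n$, and note that $m>\max\{p,2\}$. Up to factors bounded above and below by constant multiples of powers of $j$,
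\[
k_j\sim2^{j/m},\quad\tau_j\sim2^{-j(1-2/m)},\quad k_j^pv_j\sim2^{-j(1-p/m)},\quad M_jv_j\sim2^{-j/m},\quad\frac{v_j}{\tau_j}\sim2^{-2j/m}.
\]
So Lemma \ref{bump} applies, and \eqref{reg} fails. For small $\varepsilon$ we have $|Df_j|\le g^*(2^{-j})$, and the support of $f_j$ has measure at most $2^{-j-1}$. Therefore $|Df|^*\le g^*$.
\end{proof}

\begin{proof}[Sharpness in Theorem \ref{T3}]
Given $q>q(\vartheta)$, choose $\theta\in(\vartheta,\vartheta_0)$ and $s>\mu(\theta)$ with $\frac1\theta+\frac1s>\frac2q$. We have $\mu(\theta)\ge\theta$, because $\theta>p$ implies $n+2-2\theta<n+2-2p\le b$. Take $M_j=2^{j/\theta}$ and $k_j=2^{j/s}$. The inequality $s>b\theta/(n+2-2\theta)$ gives $r_j^n\tau_j\le2^{-j}$. So we can choose $N_j$ with $2^{-j}\le v_j\le2^{1-j}$.

Since $s>\max\{p,\theta\}$ and $\theta>1$, Lemma \ref{bump} applies. We have $\sum_jM_j^\vartheta v_j<\infty$, whereas $(k_jM_j)^{q/2}v_j\to\infty$.
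\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(i)]
Take $k_j=2^j$ and $M_j=2^{j^2}$. For large $j$ we can choose $N_j$ with $1\le k_jM_jv_j\le2$. Lemma \ref{bump} gives a solution with $Df\in L^1(\Omega_T)$ that violates \eqref{reg}. For $s<2$, the integrals $\int|f_j|^s\le c\,(k_j^{p-1}M_j)^{s/2}(k_jM_j)^{-1}$ are summable.
\end{proof}

\begin{proof}[Sharpness in Theorem \ref{T5}]
Take $N_j=1$, $k_j=2^{j(n-2)/(2p-2)}$ and $M_j=2^{j(n+2)/2}$. Then $r_j=2^{-j}$, $\tau_j\le4^{-j}$, $k_j^pv_j\le16^{-j}$ and $v_j=M_j^{-\vartheta_1}$. Lemma \ref{bump} applies and gives $Df\in L^\vartheta(\Omega_T)$ for all $\vartheta<\vartheta_1$. However, $k_j^{p-2}M_j^2v_j=1$ for every $j$.
\end{proof}

\subsection{The power $p/2$ and the order of differentiability}

\begin{proof}[Proof of Theorem \ref{T4}(ii) and (iii)]
We work in the plane, with polar coordinates $(r,\theta)$. For $n>2$, take the same functions, independent of the remaining variables.

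\emph{Step 1: oscillating cones.} This step reproduces the construction of \cite[Lemma 2.5]{Kim}. For small $\delta>0$ consider $v=r\big(1+\delta y(\theta/\sqrt\delta)\big)$. Then
\[
\varrho:=|Dv|=\big((1+\delta y)^2+\delta y'^2\big)^{1/2},\qquad P:=\frac{\varrho-1}\delta=\frac{2y+\delta y^2+y'^2}{\varrho+1}.
\]
As long as $P>0$, the equation $\dv A(Dv)=\delta^{p-1}/r$ reads
\[
\big(P^{p-1}y'/\varrho\big)'+P^{p-1}(1+\delta y)/\varrho=1.
\]
Near $(y,y',\delta)=(1,0,0)$ this is a smooth autonomous equation that can be solved for $y''$. It is invariant under reflection of the independent variable $s$. For $\delta=0$, its linearization at $y=1$ is $y''+(p-1)(y-1)=0$.

Fix a small $a>0$ and prescribe $y(0)=1+a$, $y'(0)=0$. For $\delta=0$ the solution is $1+a\cos(\sqrt{p-1}\,s)+O(a^2)$ in $C^2$ on bounded intervals. So $y'$ has a simple zero near $\pi/\sqrt{p-1}$, and $P'=y'(1+y'')$ does not vanish identically. For small $\delta$ this zero persists at a point $s(\delta)$ that depends continuously on $\delta$. By reflection, $y$ has period $2s(\delta)$.

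The intermediate value theorem gives numbers $0<\delta_i\le2^{-i}$ for which $\pi/(\sqrt{\delta_i}\,s(\delta_i))$ is an integer. For these values $v$ is smooth on $\R^2\setminus\{0\}$, and
\[
\frac\delta2\le|Dv|-1\le2\delta,\qquad\int_0^{2\pi}\big|\partial_\theta|Dv|\big|^2d\theta\ge\frac\delta c.
\]

\emph{Step 2: cutting off in space.} Let $\chi$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Set
\[
U=\chi(r)\big(1-\chi(e^\ell r)\big)v,\qquad F=-\dv A(DU).
\]
Then $U$ is smooth and $|DU|\le c$. The function $s\mapsto(s-1)_+^{p-1}$ is convex, so its composition with a smooth function is locally semiconvex. It follows that $\dv A(\alpha DU)$ is bounded in $L^\infty\cap BV$, uniformly for $\alpha\in[0,1]$, by a constant depending on $\delta$ and $\ell$.

The quantities $\|F\|_{L^2}$, $|DF|(\R^2)$ and $\|DH_\lambda(DU)\|_{L^2}$ are invariant under $U\mapsto\sigma U(\cdot/\sigma)$. Hence the two transition annuli contribute to the first two of them an amount independent of $\ell$. For $\ell$ large in terms of $\delta$ we obtain
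\begin{gather*}
\|F\|_{L^2}^2\le c\,\delta^{2p-2}\ell,\qquad|DF|(\R^2)\le c\,\delta^{p-1}\ell,\\
\int_{\{2e^{-\ell}<r<1\}}|DH_\lambda(DU)|^2dx\ge c^{-1}\delta^{2\lambda-1}\ell.
\end{gather*}

\emph{Step 3: cutting off in time.} Let $0<\varepsilon_i\le1$. Choose $\ell_i$ so large that Step 2 applies and $T_i:=\varepsilon_i\delta_i^{1-p}\ell_i^{-1}\le2^{-i}$. Define
\[
u_i(x,t)=\alpha_i(t)\,\sigma_iU_i(x/\sigma_i),\qquad f_i=\partial_tu_i-\dv A(Du_i).
\]
Here $0\le\alpha_i\le1$ is smooth, equals $1$ on an interval of length $T_i$, and is supported in a slightly longer interval. We first make the set $\{0<\alpha_i<1\}$ short, so that the divergence term on it is negligible. We then make $\sigma_i\le2^{-i}$ small, so that $\partial_tu_i$ is negligible in $L^2$ and in $L^1(W^{1,1})$. In this way,
\[
\|f_i\|_{L^2}^2\le c\,2^{-i},\qquad|Df_i|(\R^2\times\R)\le c\,\varepsilon_i.
\]
On an open set where $H_\lambda(Du_i)$ is smooth, the integral of $|DH_\lambda(Du_i)|^2$ is at least $\varepsilon_i\delta_i^{2\lambda-p}/c$.

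Place the $u_i$, for large $i$, in disjoint time intervals inside a compact subinterval of $(0,T)$. Their sum is a weak solution with bounded gradient and with datum $f=\sum_if_i\in L^2$.

For (ii) take $\varepsilon_i=i^{-2}$. Then $Df$ is a finite measure, while $\varepsilon_i\delta_i^{2\lambda-p}\to\infty$ for every $\lambda<p/2$.

For (iii) take $\varepsilon_i=1$, so that \eqref{reg} fails. Poincar\'e's inequality gives $\|f_i\|_{L^1}\le c\,\sigma_i$. Interpolation between $L^1$ and $BV$ then gives $\|f_i\|_{L^1(W^{s,1})}\le c\,\sigma_i^{1-s}$, which is summable for every $s<1$.
\end{proof}

\end{document}
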